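# Sharp bandwidth and moment conditions for kernel estimators of asymptotic variance in adaptive Markov chain Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider kernel estimators of asymptotic variance for the adaptive Markov chains studied by Atchadé (2011), under the same stability and adaptation assumptions. We prove strong consistency for every function whose square is dominated by the drift function, simultaneously for all bandwidths $m_n\to\infty$ with $m_n=o(n/\log\log n)$. Data-driven bandwidths are included, and the range cannot be enlarged. We also obtain an $L^p$ bound whose dependence on the number of moments is optimal, and we prove the central limit theorem conjectured in that paper. The results apply in particular to ordinary Markov chains.

## 1. Introduction

An adaptive Markov chain Monte Carlo (MCMC) sampler tunes its transition kernel as it runs, and estimates an integral $\pi(h)$ by $\pi_n(h)=n^{-1}\sum_{j=1}^nh(X_j)$. An error bar for this average requires an estimate of its asymptotic variance. A standard choice is the kernel estimator

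$$
\Gamma^2_{n,m}(h)=\frac1n\sum_{i,j=1}^n w\Big(\frac{i-j}m\Big)\big(h(X_i)-\pi_n(h)\big)\big(h(X_j)-\pi_n(h)\big),
$$

with kernel $w$ and bandwidth $m$.

The theory for adaptive chains is due to Atchadé [2], whose $b_n$ is our $1/m$. He assumes a geometric drift condition with drift function $V$ and a regular deterministic bandwidth $m=O(n^{1/2})$. When $h$ has roughly $2p$ moments, his main theorem bounds the $L^p$ error by a constant times

$$
m^{-1}+n^{-\alpha}m^{1-\alpha}+m^{1/2}\,n^{-1+(1/2)\vee(1/p)},\tag{1.1}
$$

where $\alpha>1/2$ is the rate at which adaptation diminishes. His almost sure results need either more than four moments, or more than two moments and a smoothness condition that excludes the Parzen kernel. He conjectures asymptotic normality and leaves data-driven bandwidths open.

We keep his assumptions on the chain and prove three results.

1. For his kernels and all $1\le m\le n$, the bound (1.1) can be replaced by
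$$m^{-1}+(m/n)^{1/2}+n^{-1+1/p}.$$
The cost of heavy tails is thus no longer multiplied by $m^{1/2}$, and no estimator can avoid the last term. The first term improves for kernels that are flatter at the origin.
2. If $h^2\le CV$, the estimator is strongly consistent, on a single event of probability one, for all sequences $m_n\to\infty$ with $m_n=o(n/\log\log n)$. For independent sampling the condition on $h$ is just $\pi(h^2)<\infty$. Strong consistency fails at $m_n=cn/\log\log n$, even for independent Gaussian variables.
3. The conjectured central limit theorem holds. It extends to random limiting variances and to functions with fewer than four moments.

For nonadaptive chains, strong consistency has mostly been derived from strong invariance principles. Flegal and Jones [11] and Vats, Flegal and Jones [19] assume more than four moments. For the usual kernels, their conditions place $m$ between a power of $n$ and $n^{1/2}$. Banerjee and Vats [4] treat batch means with slightly more than two moments, using batch sizes $n^\nu$ where $\nu$ tends to one as the number of moments decreases to two. Atchadé and Cattaneo [3] allow subgeometric chains, but their bound retains the last term of (1.1). Moment bounds for uniformly ergodic chains are given in [17]. A central limit theorem for batch means of reversible chains with eight moments is given in [7].

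In time series, Berkes, Horváth, Kokoszka and Shao [6] prove strong consistency of the Bartlett estimator under fourth-order cumulant conditions. Nonstationary sequences with more than two moments are treated by de Jong [8] and recently by Ge and Liu [12]. For stationary causal processes, Liu and Wu [15] obtain consistency in mean under nearly minimal moment conditions, and asymptotic normality under four moments. We know of no earlier strong consistency theorem for dependent data that reaches either the second moment or the full range of bandwidths.

As in [2], which follows Wu and Shao [21], we reduce the problem to quadratic forms in martingale differences. The main new tool, Lemma 6.1, groups the lags dyadically and uses the drift condition to show that only short lags are affected by heavy tails. For almost sure convergence we analyze the single kernel $e^{-|x|}$, whose quadratic form is a squared norm, and reach the other kernels by Karamata's Tauberian method. We also use the projective expansion familiar from [20] and an exponential inequality of Bercu and Touati [5]. Uniformity in the bandwidth is an idea from density estimation [10]. The iterated logarithm threshold is analogous to Dudley's mesh condition for the quadratic variation of Brownian motion [9].

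Section 2 gives the assumptions on the chain and Section 3 identifies the quantity being estimated. The main results are in Section 4, and Section 5 contains two examples showing their sharpness. Proofs are collected in Section 6 and the Appendix.

We use the following notation. For $W\ge1$, let $|f|_W=\sup|f|/W$, and let $\mathcal L_W$ be the set of measurable $f$ with $|f|_W<\infty$. For a signed measure $\mu$, let $\|\mu\|_W=\sup_{|f|_W\le1}|\mu(f)|$. The $L^p$ norm of a random variable is $\|\cdot\|_p$, and the $\ell^p$ norm of a sequence is $|\cdot|_{\ell^p}$.

## 2. Adaptive Markov chains

Let $\{P_\theta,\theta\in\Theta\}$ be Markov kernels on a space $\mathsf X$ with countably generated $\sigma$-field. They are jointly measurable in $(\theta,x)$ and share the invariant distribution $\pi$. An adaptive Markov chain is a process $(X_n,\theta_n)_{n\ge0}$, with natural filtration $(\mathcal F_n)$, such that the conditional law of $X_{n+1}$ given $\mathcal F_n$ is $P_{\theta_n}(X_n,\cdot)$. We work under the two assumptions of [2].

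**A1.** There are a measurable $V:\mathsf X\to[1,\infty)$ with $\mathbb EV(X_0)<\infty$ and constants $\lambda\in(0,1)$, $b_0<\infty$ such that $P_\theta V\le\lambda V+b_0$ for all $\theta$. For each $\beta\in(0,1]$ there are $C<\infty$ and $\rho\in(0,1)$ such that

$$\|P_\theta^n(x,\cdot)-\pi\|_{V^\beta}\le C\rho^nV^\beta(x)\qquad\text{for all }n\ge0,\ x,\ \theta.$$

In particular $\pi(V)<\infty$. Put $D_\beta(\theta,\theta')=\sup_{|f|_{V^\beta}\le1}|P_\theta f-P_{\theta'}f|_{V^\beta}$.

**A2.** There are $\eta\in[0,1/2)$ and $\alpha>1/2$ such that, for each $\beta\in(0,1]$ and some $C<\infty$,

$$D_\beta(\theta_{n-1},\theta_n)\le Cn^{-\alpha}V^\eta(X_n)\qquad\text{a.s. for all }n\ge1.$$

An ordinary Markov chain satisfies A2 with $\eta=0$. For rates of convergence we use the moment condition of [2, Theorem 4.1].

**M($p$).** $p>1$, and $h\in\mathcal L_{V^\beta}$ for some $\beta>0$ with $2p(\beta+\eta)\le1$.

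## 3. A law of large numbers for the squared variation

For $h\in\mathcal L_{V^{1/2}}$, define

$$g_\theta=\sum_{i\ge0}(P_\theta^i-\pi)h,\qquad G_\theta(x,y)=g_\theta(y)-P_\theta g_\theta(x).$$

The variables $G_j=G_{\theta_{j-1}}(X_{j-1},X_j)$ are martingale differences. The asymptotic variance under the kernel $P_\theta$, and its average along the run, are

$$
\sigma^2_\theta(h)=\iint\pi(dx)P_\theta(x,dy)G_\theta^2(x,y),\qquad \bar\sigma_n^2(h)=\frac1n\sum_{j=0}^{n-1}\sigma^2_{\theta_j}(h).
$$

Both are bounded by a constant. We center the estimator at $\bar\sigma^2_n(h)$, whereas [2] centers it at $n^{-1}\sum_{j\le n}G_j^2$. By the next proposition, all three theorems below hold with either centering.

**Proposition 3.1.** *Assume A1–A2 and let $h\in\mathcal L_{V^{1/2}}$.*

(a) *$n^{-1}\sum_{j\le n}G_j^2-\bar\sigma_n^2(h)\to0$ almost surely.*

(b) *Under M($p$), the $L^p$ norm of this difference is at most $Cn^{-1+(1/2)\vee(1/p)}$.*

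(c) *$|\sigma^2_\theta(h)-\sigma^2_{\theta'}(h)|\le CD_{1/2}(\theta,\theta')$.*

*Proof.* See Section 6.3. ∎

If $D_{1/2}(\theta_n,\theta_\star)\to0$ for a possibly random $\theta_\star$, almost surely or in probability, then (c) gives $\bar\sigma_n^2(h)\to\sigma^2_{\theta_\star}(h)$ in the same sense.

## 4. Asymptotic variance estimation

We use two conditions on the kernel.

**A3.** The function $w$ is even and almost everywhere continuous, $w(0)=1$, and $|w(x)|\le C(1+|x|)^{-\kappa}$ for some $\kappa>1/2$.

**A4.** $w(x)=\int_{\mathbb R}K(t)e^{\mathrm itx}dt$, where $K$ is real, even and almost everywhere continuous, $\int K=1$, and $|K(t)|\le C/(1+t^2)$.

Both conditions hold if $w$ is even, continuous, compactly supported and piecewise $C^2$, with $w(0)=1$. For A4, integrate by parts twice. This covers every kernel allowed in [2], as well as the trapezoidal flat-top kernel. Both also hold for the quadratic spectral and Daniell kernels.

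**Theorem 4.1.** *Assume A1–A3 and M($p$). Let $\rho$ correspond to $\beta$ in A1, and put $\mathsf b(m)=\sum_{d\ge1}\rho^d|1-w(d/m)|$. Then, for all $1\le m\le n$,*

$$
\big\|\Gamma^2_{n,m}(h)-\bar\sigma^2_n(h)\big\|_p\le C\Big(\mathsf b(m)+\sqrt{m/n}+n^{-1+1/p}\Big).
$$

*The constant depends only on $p$, $\beta$, $|h|_{V^\beta}$, $\mathbb EV(X_0)$ and the constants in A1–A3.*

*Proof.* See Section 6.4. ∎

If $|1-w(x)|\le C|x|^q$, then $\mathsf b(m)\le Cm^{-q}$. The kernels of [2] all satisfy this with $q=1$.

The almost sure result does not need M($p$).

**Theorem 4.2.** *Assume A1–A2 and let $h\in\mathcal L_{V^{1/2}}$.*

(a) *There is an event of probability one on which*

$$\Gamma^2_{n,m_n}(h)-\bar\sigma_n^2(h)\to0\tag{4.1}$$

*for every kernel satisfying A4 and every sequence $(m_n)$ such that*

$$m_n\to\infty,\qquad \frac{m_n\log\log n}{n}\to0.\tag{4.2}$$

(b) *If A4 holds and $m_n$ are positive random variables with $1/m_n+m_n/n\to0$ in probability, then (4.1) holds in probability.*

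*Proof.* See Section 6.5. ∎

**Theorem 4.3.** *Assume A1–A3 and M($p$), and suppose that $\sigma^2_{\theta_n}(h)$ converges in probability to a random variable $\Gamma^2(h)$. Let $m=m_n$ be deterministic, with*

$$m\to\infty,\qquad m/n\to0,\qquad \sqrt{n/m}\,\big(\mathsf b(m)+n^{-1+1/p}\big)\to0.$$

*Then, with $Z$ standard normal and independent of $\Gamma^2(h)$,*

$$
\sqrt{n/m}\,\big(\Gamma^2_{n,m}(h)-\bar\sigma_n^2(h)\big)\ \xrightarrow{w}\ \Gamma^2(h)\Big(2\int_{\mathbb R}w^2\Big)^{1/2}Z .
$$

*Proof.* See Section 6.6. ∎

**Remark 4.1.** The conjecture in [2, Remark 4.1] concerns $p=2$, $\alpha=1$, $n^{1/3}\ll m\ll n$ and a deterministic limit. Theorem 4.3 proves it and identifies the variance. For the same kernels and bandwidths, $p=3/2$ already suffices.

For a Markov chain satisfying A1, all three theorems hold with $\bar\sigma_n^2(h)$ equal to the usual asymptotic variance $\sigma^2(h)$. The drift function can also be removed from the statement.

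**Corollary 4.1.** *Let $(X_n)$ be an aperiodic, positive Harris, geometrically ergodic Markov chain with any initial distribution. Suppose that $\pi(|h|^{2+\epsilon})<\infty$ for some $\epsilon>0$. Then, almost surely, $\Gamma^2_{n,m_n}(h)\to\sigma^2(h)$ for all kernels satisfying A4 and all sequences satisfying (4.2).*

*Proof.* See Section 6.7. ∎

### 4.1. Application to the adaptive Metropolis algorithm

Consider the version of the algorithm of [13] studied in [2, Section 4.1], under the hypotheses of [2, Proposition 4.1]. As shown there, using [1], A1 holds with $V\propto\pi^{-\zeta}$ for any $\zeta\in(0,1)$, and A2 holds with $\eta$ arbitrarily small. Moreover, $\theta_n$ converges in probability to a deterministic $\theta_\star$, and $D_\beta$ is bounded by a multiple of the Euclidean distance.

Theorem 4.2 therefore applies whenever $|h|\le C\pi^{-t}$ with $0<t<1/2$, including for the Parzen and quadratic spectral kernels. Theorems 4.1 and 4.3 apply for $1<p<1/(2t)$, with $\Gamma^2(h)=\sigma^2_{\theta_\star}(h)$.

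### 4.2. Choosing the bandwidth

If $|1-w(x)|\le C|x|^q$, the choice $m\asymp n^{1/(2q+1)}$ gives the $L^p$ error

$$O\big(n^{-q/(2q+1)}+n^{-1+1/p}\big).$$

This bandwidth does not depend on $p$. For the Bartlett kernel the rate is $n^{-1/3}$ as soon as $p\ge3/2$, whereas (1.1) gives only $n^{-2/9}$ at $p=3/2$.

If $w=1$ near the origin, then $\mathsf b(m)$ decays exponentially. For $1<p<2$, the choice $m=(\log n)^2$ then gives the rate $n^{-(1-1/p)}$, compared with $n^{-(2/3)(1-1/p)}$ in [2].

The exceptional set in Theorem 4.2(a) does not depend on $(m_n)$, so the bandwidth may be any function of the data. For instance, the plug-in rule of Newey and West [18] used in [2], or any other rule, gives a strongly consistent estimator once its output is confined to $[\log n,\,n/\log n]$.

### 4.3. Discussion

The theorems extend to covariance matrices of vector-valued $h$ by polarization, as far as consistency and rates are concerned. They rely on geometric drift, so they do not contain the subgeometric cases of [3, 4, 19]. Theorems 4.1 and 4.3 concern deterministic bandwidths, and we do not address the efficiency of plug-in rules.

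## 5. Examples

### 5.1. Gaussian sampling

The condition $m_n=o(n/\log\log n)$ cannot be relaxed for any kernel in our class.

**Proposition 5.1.** *Let the $X_j$ be independent standard normal variables, let $h(x)=x$, and assume A4. If $m_n=cn/\log\log n$ with $c>0$, then $\limsup_n|\Gamma^2_{n,m_n}(h)-1|>0$ almost surely.*

*Proof.* See Section 6.8. ∎

### 5.2. Rare large values

The term $n^{-1+1/p}$ in Theorem 4.1 is unavoidable. Take $n\ge2$, $h(x)=x$, $V(x)=1+|x|^{2p}$ and $X_0=0$. Sample independently either from $\delta_0$, or from the law with mass $1-1/n$ at $0$ and mass $1/(2n)$ at each of $\pm n^{1/(2p)}$. Both samplers satisfy A1, A2 and M($p$) with constants independent of $n$. Their asymptotic variances are $0$ and $n^{-1+1/p}$.

Under either law, the first $n$ observations all vanish with probability at least $1/4$. On that sample, any estimate misses one of the two variances by at least half their difference. Hence every estimator has $L^p$ error at least $n^{-1+1/p}/8$ under one of the two laws. The rate in Section 4.2 is therefore minimax optimal for $1<p<2$.

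## 6. Proofs

Throughout, $C$ is a constant that may change from line to line. We may assume that $\pi(h)=0$, $\alpha<1$ and $\kappa<1$. Write

$$Y_j=h(X_j),\quad V_j=V(X_j),\quad \bar V_j=V_{j-1}\vee V_j,\quad \langle Z\rangle_j=Z-\mathbb E(Z\mid\mathcal F_{j-1}).$$

Lemma A.1 in the Appendix collects standard consequences of A1. In particular, it gives $G_j^2\le C\bar V_j$.

We need two inequalities for martingale differences $d_j$. For $r>1$, the Burkholder and Doob inequalities give

$$\Big\|\max_{n\le N}\Big|\sum_{j\le n}d_j\Big|\Big\|_r^{r\wedge2}\le C_r\sum_{j\le N}\|d_j\|_r^{r\wedge2}.\tag{6.1}$$

If the $d_j$ are square integrable, then for $x,y>0$,

$$
\mathbb P\Big(\max_{n\le N}\Big|\sum_{j\le n}d_j\Big|\ge x,\ \sum_{j\le N}\big(d_j^2+\mathbb E(d_j^2\mid\mathcal F_{j-1})\big)\le y\Big)\le2e^{-x^2/(2y)}.\tag{6.2}
$$

This is the maximal form of an inequality of [5]. Indeed, $e^{z-z^2/2}\le1+z+z^2/2$ shows that

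$$\exp\Big\{t\sum_{j\le n}d_j-\frac{t^2}2\sum_{j\le n}\big(d_j^2+\mathbb E(d_j^2\mid\mathcal F_{j-1})\big)\Big\}$$

is a supermartingale, and one takes $t=\pm x/y$. The bound also holds conditionally on the initial $\sigma$-field.

### 6.1. A bound for bilinear forms

For sequences $\xi,\zeta$ and deterministic weights $a=(a_d)_{d\ge1}$, put

$$B_n(\xi,\zeta;a)=\sum_{1\le i<j\le n}a_{j-i}\,\xi_j\zeta_i.$$

For a given $\lambda_0\in(0,1)$, define

$$
|a|_{(s)}=\Big(\sum_{2^s\le d<2^{s+1}}a_d^2\Big)^{1/2},\qquad [a]=\sum_{s\ge0}|a|_{(s)},\qquad [a]_*=\sum_{s\ge0}\lambda_0^{2^{s-1}}|a|_{(s)}.
$$

Summing geometric series shows that, for $m\ge1$,

$$|a_d|\le(1+d/m)^{-\kappa}\text{ for all }d\quad\Longrightarrow\quad[a]\le C\sqrt m,\quad[a]_*\le C.\tag{6.3}$$

**Lemma 6.1.** *Let $1<p\le2$, and let $\xi,\zeta$ be square integrable martingale difference sequences. Suppose that $\mathbb E(\xi_j^2\mid\mathcal F_i)\le1+\lambda_0^{j-i}v_i$ for $0\le i<j\le N$, where $v_i\ge0$ is $\mathcal F_i$-measurable. Then*

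$$
\Big\|\max_{n\le N}|B_n(\xi,\zeta;a)|\Big\|_p\le C[a]\Big(\sum_{i=1}^N\mathbb E\zeta_i^2\Big)^{1/2}+C[a]_*\Big(\sum_{i=0}^N\mathbb Ev_i^p\ \sum_{i=1}^N\mathbb E|\zeta_i|^{2p}\Big)^{1/(2p)}.
$$

*Proof.* Fix $d=2^s$ and set $\zeta_i=0$ for $i\le0$. The lags in $[d,2d)$ contribute $\sum_{d<j\le n}\xi_jZ_j$, where $Z_j=\sum_{d\le l<2d}a_l\zeta_{j-l}$ is $\mathcal F_{j-d}$-measurable. By (6.1) and Jensen's inequality,

$$\sum_{j\le N}\mathbb E|Z_j|^r\le C|a|_{(s)}^r\sum_{i\le N}\mathbb E|\zeta_i|^r,\qquad r\in\{2,2p\}.\tag{6.4}$$

Let $E_j=\{\lambda_0^dv_{j-d}\le1\}\in\mathcal F_{j-d}$. Both $\xi_jZ_j1_{E_j}$ and $\xi_jZ_j1_{E_j^c}$ are martingale differences. The first has second moment at most $2\mathbb EZ_j^2$.

On $E_j^c$ we have $\mathbb E(|\xi_j|^p\mid\mathcal F_{j-d})\le(2\lambda_0^dv_{j-d})^{p/2}$. By the Cauchy–Schwarz inequality,

$$
\sum_j\mathbb E|\xi_jZ_j1_{E_j^c}|^p\le(2\lambda_0^d)^{p/2}\Big(\sum_i\mathbb Ev_i^p\Big)^{1/2}\Big(\sum_j\mathbb E|Z_j|^{2p}\Big)^{1/2}.
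$$

Apply (6.1) with $r=2$ to the first martingale and with $r=p$ to the second. Then use (6.4) and sum over $s$. ∎

### 6.2. Truncation

In almost sure arguments, $N=2^k$ with $k$ large, and $L=N/k^6$. Define

$$\varphi_N(x)=(x^2/N)\wedge(Nx)^{1/2},$$

$$\varepsilon_N=\frac1N\sum_{j=0}^N\mathbb E\varphi_N(V_j),\qquad\varepsilon_N'=\frac1N\sum_{j=0}^N\mathbb E(V_j;\,L<V_j\le N).$$

Directly from these definitions,

$$
\sum_{j=0}^N\mathbb E(V_j\wedge N)^2\le N^2\varepsilon_N,\qquad\sum_{j=0}^N\mathbb E(V_j^{1/2};\,V_j>N)\le N^{1/2}\varepsilon_N.\tag{6.5}
$$

For a family $f=(f_\theta)$, let $S_n(f)=\sum_{j=0}^n\{f_{\theta_j}(X_j)-\pi(f_{\theta_j})\}$.

**Lemma 6.2.** *Assume A1–A2.*

(a) *$\sum_k(\varepsilon_N+\varepsilon'_N/\log k)<\infty$.*

(b) *Suppose that $|f_{N,\theta}|\le C(V\wedge N)$ and $|f_{N,\theta}-f_{N,\theta'}|\le C(D_{1/2}+D_1)(\theta,\theta')\,(V\wedge N)$. Then $\max_{n\le N}|S_n(f_N)|=o(N)$ almost surely.*

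(c) *Almost surely, $\max_{n\le N}|S_n(V\wedge L)|\le N/k^2$ for all large $k$.*

(d) *Almost surely, $\max_{j\le N}V_j=o(N)$, $N^{-1}\sum_{j\le N}V_j\to\pi(V)$, and $\sum_{j\le N}V_j1\{L<V_j\le N\}=o(N)$.*

*Proof.* Summing (A.1) gives

$$S_n(f)=g^f_{\theta_0}(X_0)+\sum_{j=1}^nG_j^f-U_n^f+\sum_{j=1}^nA_j^f.\tag{6.6}$$

(a) Suppose that $f$ does not depend on $\theta$ and $0\le f\le N^\eta V^{1-\eta}$. Lemma A.1(c) with $\beta=1-\eta$, together with A2, gives $|A_j^f|\le CN^\eta j^{-\alpha}V_j$. Taking expectations in (6.6),

$$\frac1N\sum_{j=0}^N\mathbb Ef(X_j)\le2\pi(f)+CN^{\eta-\alpha}.$$

This applies to $\varphi_N(V)$ and to $V1\{L<V\le N\}$. The last term is summable in $k$ because $\eta<1/2<\alpha$.

Next, $\sum_k\varphi_N(x)\le Cx$. Also, let $k_0\ge2$ be minimal with $2^{k_0}\ge x$. Then $L<x\le N$ forces $0\le k-k_0<6\log_2k$, which leaves at most $C\log k_0$ values of $k$. Thus $\sum_k1\{L<x\le N\}/\log k\le C$. Since $\pi(V)<\infty$, (a) follows.

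(b), (c) Let $f$ satisfy the bounds in (b) with $V\wedge M$ in place of $V\wedge N$, where $1\le M\le N$. We have $V\wedge M\le M^{1-\beta}V^\beta$ for every $\beta\in(0,1]$. Lemma A.1(c) with $\beta=1$ and with $\beta=1/4$ gives

$$|g_\theta^f|^2+|P_\theta g^f_\theta|^2\le C\big(V^2\wedge M^{3/2}V^{1/2}\big)=CM\varphi_M(V).$$

With $\beta=1-\eta$ it gives $\mathbb E\sum_{j\le N}|A_j^f|\le CN^{1+\eta-\alpha}$. By (6.6) and Doob's inequality,

$$
\mathbb P\Big(\max_{n\le N}|S_n(f)|>x\Big)\le\frac{CM}{x^2}\sum_{j=0}^N\mathbb E\varphi_M(V_j)+\frac{CN^{1+\eta-\alpha}}x.
$$

For (b), take $M=N$ and $x=\delta N$ with $\delta>0$ arbitrary. For (c), take $M=L$ and $x=N/k^2$, and use $\varphi_L(V)\le V$. In both cases the bound is summable in $k$.

(d) For $0<\delta\le1$, we have $\mathbb P(\max_{j\le N}V_j>\delta N)\le\delta^{-2}\varepsilon_N$, which proves the first claim. The other two follow by applying (b) to $V\wedge N$ and to $V1\{L<V\le N\}$. ∎

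### 6.3. Proof of Proposition 3.1

Since $P_\theta g_\theta=g_\theta-h$, we have $\sigma_\theta^2(h)=2\pi(hg_\theta)-\pi(h^2)$. Part (c) now follows from Lemma A.1(c).

For (a), let

$$f_{N,\theta}(x)=\int P_\theta(x,dy)\,G_\theta^2(x,y)\,1\{V(x)\vee V(y)\le N\}.$$

Then $0\le f_{N,\theta}\le C(V\wedge N)$. To check the second condition of Lemma 6.2(b), fix $x$ with $V(x)\le N$. Replacing $G_\theta$ by $G_{\theta'}$ changes the integral by at most $CD_{1/2}V(x)$. After subtracting the constant $(P_\theta g_\theta(x))^2$, the integrand becomes

$$
\big\{g_\theta^2(y)-2g_\theta(y)P_\theta g_\theta(x)\big\}1\{V(y)\le N\}-(P_\theta g_\theta(x))^21\{V(y)>N\}.
$$

Its three terms are bounded by $CV(y)$, $CV^{1/2}(x)V^{1/2}(y)$ and $CV(y)$. So replacing the integrating kernel changes the integral by at most $C(D_{1/2}+D_1)V(x)$. Lemma 6.2(b) therefore applies.

By invariance of $\pi$, we have $\sup_\theta|\pi(f_{N,\theta})-\sigma^2_\theta(h)|\le C\pi(V1\{V>N\})\to0$. By (6.1) and (6.5),

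$$\mathbb E\max_{n\le N}\Big|\sum_{j\le n}\big(G_j^21\{\bar V_j\le N\}-f_{N,\theta_{j-1}}(X_{j-1})\big)\Big|^2\le CN^2\varepsilon_N,$$

so this maximum of absolute sums is $o(N)$ almost surely. The indicators all equal one for large $k$, by Lemma 6.2(d). Taking $N/2<n\le N$ proves (a).

For (b), put $s_\theta=P_\theta g_\theta^2-(P_\theta g_\theta)^2$. Then $\pi(s_\theta)=\sigma_\theta^2(h)$, and

$$|s_\theta|_{V^{2\beta}}\le C,\qquad|s_\theta-s_{\theta'}|_{V^{2\beta}}\le C(D_\beta+D_{2\beta})(\theta,\theta').$$

By M($p$), the terms of (A.1) for this family satisfy $\|G_j^s\|_p+\|U_j^s\|_p\le C$ and $\|A_j^s\|_p\le Cj^{-\alpha}$. Hence, for any interval $J$ of $\ell$ nonnegative integers,

$$\Big\|\sum_{j\in J}\big(s_{\theta_j}(X_j)-\sigma^2_{\theta_j}(h)\big)\Big\|_p\le C\ell^{(1/2)\vee(1/p)}.\tag{6.7}$$

It remains to apply (6.1) to the $L^p$-bounded martingale differences $G_j^2-s_{\theta_{j-1}}(X_{j-1})$. ∎

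### 6.4. Proof of Theorem 4.1

Fix $n$ and set $Y_l=0$ for $l>n$. For $i\ge0$, define the martingale differences

$$G_j^{(i)}=P^i_{\theta_{j-1}}h(X_j)-P^{i+1}_{\theta_{j-1}}h(X_{j-1}).$$

They satisfy $|G_j^{(i)}|\le C\rho^i\bar V_j^\beta$ and $\sum_iG_j^{(i)}=G_j$. For $l\ge1$, let

$$\tilde Y_l=\sum_{j=1}^{l\wedge n}G_j^{(l-j)},\qquad R_l=Y_l-\tilde Y_l.$$

For $l\le n$, telescoping $j\mapsto P_{\theta_j}^{l-j}h(X_j)$ gives

$$R_l=P^l_{\theta_0}h(X_0)+\sum_{j=1}^l\big(P_{\theta_j}^{l-j}-P_{\theta_{j-1}}^{l-j}\big)h(X_j).$$

So $\|R_l\|_{2p}\le Cl^{-\alpha}$, by Lemma A.1(b), A2 and M($p$). For $l>n$, we have $\|R_l\|_{2p}\le C\rho^{l-n}$. Therefore

$$\sum_l\|R_l\|_{2p}\le Cn^{1-\alpha},\qquad\sum_l\|R_l\|^2_{2p}\le C.$$

Combining the last bound with (6.1), applied for each $i$, we obtain for deterministic $(c_l)$

$$\Big\|\sum_lc_l\tilde Y_l\Big\|_{2p}+\Big\|\sum_lc_lY_l\Big\|_{2p}\le C|c|_{\ell^2}.\tag{6.8}$$

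Write $W(x,y)=\sum_{l,l'}w((l-l')/m)x_ly_{l'}$. We approximate $n\Gamma^2_{n,m}(h)$ in three steps.

First, let $c_l=\sum_{l'=1}^nw((l-l')/m)$. By A3, $|c_l|\le Cn(m/n)^\kappa$ for $l\le n$. Since

$$n\Gamma^2_{n,m}(h)-W(Y,Y)=-2\pi_n(h)\sum_{l\le n}c_lY_l+\pi_n(h)^2\sum_{l\le n}c_l,$$

(6.8) bounds the $L^p$ norm of this difference by $Cn(m/n)^\kappa$.

Second, $W(Y,Y)-W(\tilde Y,\tilde Y)=W(R,Y+\tilde Y)$. Since $\sum_dw^2(d/m)\le Cm$, (6.8) bounds its $L^p$ norm by $C\sqrt m\sum_l\|R_l\|_{2p}\le C\sqrt m\,n^{1-\alpha}$.

Third, with $a_d^{(l)}=w((d+l)/m)$,

$$
W(\tilde Y,\tilde Y)=\sum_{j\le n}\sum_{i,i'\ge0}w\Big(\frac{i-i'}m\Big)G_j^{(i)}G_j^{(i')}+2T_n,\qquad T_n=\sum_{i,i'\ge0}B_n\big(G^{(i)},G^{(i')};a^{(i-i')}\big).
$$

The first sum differs from $\sum_{j\le n}G_j^2$ by at most $Cn\,\mathsf b(m)$ in $L^p$. Together with Proposition 3.1(b), these steps yield

$$
\big\|n\big(\Gamma^2_{n,m}(h)-\bar\sigma_n^2(h)\big)-2T_n\big\|_p\le C\Big(n\,\mathsf b(m)+n(m/n)^\kappa+\sqrt m\,n^{1-\alpha}+n^{(1/2)\vee(1/p)}\Big).\tag{6.9}
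$$

It remains to bound $T_n$. We claim that, for any weights $a$ and with $\lambda_0=\lambda^{1/p}$,

$$\big\|B_n(G^{(i)},G^{(i')};a)\big\|_p\le C\rho^{i+i'}\big(\sqrt n\,[a]+n^{1/p}[a]_*\big).\tag{6.10}$$

For $p\le2$, apply Lemma 6.1 with $\xi=G^{(i)}/(C\rho^i)$ and $v_j=V_j^{1/p}$. Its hypothesis follows from Lemma A.1(a), since $2\beta\le1/p$. For $p>2$, two applications of (6.1) and the Cauchy–Schwarz inequality give the bound $C\rho^{i+i'}\sqrt n\,|a|_{\ell^2}$, and $|a|_{\ell^2}\le[a]$.

Finally, $|a_d^{(l)}|\le C(1+|l|)(1+d/m)^{-\kappa}$. So (6.3) and (6.10) give $\|T_n\|_p\le C(\sqrt{nm}+n^{1/p})$. Since $\kappa$ and $\alpha$ exceed $1/2$, the theorem follows from (6.9). ∎

### 6.5. Proof of Theorem 4.2

Let $\chi$ be the standard Cauchy density. For a finitely supported real sequence $x$, put $\hat x(t)=\sum_jx_je^{\mathrm ijt}$ and

$$\mathsf N_m(x)^2=\sum_{i,j}e^{-|i-j|/m}x_ix_j=\int_{\mathbb R}m\chi(mt)|\hat x(t)|^2dt.$$

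This defines a norm. The two expressions show that

$$\mathsf N_m(x)\le|x|_{\ell^1},\qquad\mathsf N_m(x)^2\le(1+2m)|x|^2_{\ell^2},\tag{6.11}$$

$$\frac m{m'}\mathsf N_m(x)^2\le\mathsf N_{m'}(x)^2\le\frac{m'}m\mathsf N_m(x)^2\qquad(m\le m').\tag{6.12}$$

The second differences of $d\mapsto e^{-|d|/m}$ have absolute sum $4(1-e^{-1/m})$. Hence

$$\mathsf N_m\big((x_{j-1}-x_j)_j\big)^2\le4m^{-1}|x|^2_{\ell^2}.\tag{6.13}$$

We write $x_{1:n}$ for the restriction of a sequence to $\{1,\dots,n\}$, and take $N=2^k$ with $N/2<n\le N$. Then $\log k\sim\log\log n$. Fix a rational $\vartheta>1$ and the grid $\mathcal G=\{\vartheta^i:i\ge0\}$.

**Step 1: splitting the martingale.** Let $\tau=\inf\{j\ge0:V_j>N\}$. Define the martingale differences

$$
G_j'=1\{\tau\ge j\}\big\langle G_j1\{\bar V_j\le L\}\big\rangle_j,\qquad G_j''=1\{\tau\ge j\}\big\langle G_j1\{L<\bar V_j\le N\}\big\rangle_j.
$$

Almost surely $\tau>N$ for large $k$. In that case, for $j\le N$,

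$$G_j-G_j'-G_j''=-\mathbb E(G_j1\{\bar V_j>N\}\mid\mathcal F_{j-1}).$$

By (6.5), the absolute values of the right side sum to a variable with mean at most $C\sqrt N\varepsilon_N$.

Next, let $z_j=G_j^21\{L<\bar V_j\le N\}$, so that $(G_j'')^2\le4z_j-2\langle z_j\rangle_j$. Lemma 6.2(d) gives $\sum_{j\le N}z_j=o(N)$, and (6.5) gives $\mathbb E(\sum_{j\le N}\langle z_j\rangle_j)^2\le CN^2\varepsilon_N$. Since $\sum_k\varepsilon_N<\infty$, almost surely

$$|(G-G'-G'')_{1:N}|_{\ell^1}=o(\sqrt N),\qquad|G''_{1:N}|_{\ell^2}=o(\sqrt N).\tag{6.14}$$

For $\xi\in\{G',G''\}$, let $Q_n(\xi,m)=B_n(\xi,\xi;(e^{-d/m})_d)$. Then

$$\mathsf N_m(\xi_{1:n})^2=|\xi_{1:n}|^2_{\ell^2}+2Q_n(\xi,m).\tag{6.15}$$

**Step 2: a second moment bound.** For $i<j$, the event $\{\tau\ge j\}$ implies $V_i\le N$. Thus both choices of $\xi$ satisfy

$$\mathbb E(\xi_j^2\mid\mathcal F_i)\le C\big(1+\lambda^{j-i}(V_i\wedge N)\big),\qquad\sum_{j\le N}\mathbb E\xi_j^4\le CN^2\varepsilon_N.$$

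Put $a^0_d=e^{-d}$, and $a^i_d=e^{-d/\vartheta^i}-e^{-d/\vartheta^{i-1}}$ for $i\ge1$. These weights are nonnegative and $\sum_ia_d^i\le1$. With $\lambda_0=\lambda$, it follows that

$$\sum_i[a^i]_*\le\sum_s2^s\lambda^{2^{s-1}}<\infty.$$

Also $[a^i]\le C\vartheta^{i/2}$ by (6.3). Since $Q_n(\xi,\vartheta^l)=\sum_{i\le l}B_n(\xi,\xi;a^i)$, Lemma 6.1 with $p=2$ and (6.5) give, for $M\ge1$,

$$
\mathbb E\max_{n\le N}\ \max_{m\in\mathcal G,\,m\le M}Q_n(\xi,m)^2\le C_\vartheta\Big(M\sum_{j\le N}\mathbb E\xi_j^2+N^2\varepsilon_N\Big).\tag{6.16}
$$

For $\xi=G''$ and $M=N/\log k$, the right side is at most $C_\vartheta N^2(\varepsilon_N'/\log k+\varepsilon_N)$. For $\xi=G'$ and $M=N/k^2$, it is at most $C_\vartheta N^2(k^{-2}+\varepsilon_N)$. By Lemma 6.2(a), almost surely and uniformly over $n\le N$ and $m\in\mathcal G$,

$$Q_n(G'',m)=o(N)\ \text{ for }m\le N/\log k,\qquad Q_n(G',m)=o(N)\ \text{ for }m\le N/k^2.\tag{6.17}$$

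**Step 3: large bandwidths.** Fix a rational $\delta\in(0,1/6]$. Consider $m\in\mathcal G$ with $N/k^2<m\le\delta N/\log k$. Divide $\{1,\dots,N\}$ into consecutive blocks $J_1,\dots,J_q$ of length $\lceil m\rceil$, the last possibly shorter. Then $N/(2m)\le q\le2N/m$. Put

$$
u_j=(G'_j)^2+\mathbb E\big((G_j')^2\mid\mathcal F_{j-1}\big),\qquad t_r=\sum_{j\in J_r}u_j,\qquad O_r=\max_{l\in J_r}\Big|\sum_{j\in J_r,\,j\le l}G_j'\Big|.
$$

We have $u_j\le C(V_{j-1}\wedge L+V_j\wedge L)$. Let $\Omega_k$ be the event that the inequality in Lemma 6.2(c) holds. On $\Omega_k$, we have $t_r\le C_0m$ for all the above $m$ and all $r$, where $C_0$ is a fixed constant.

Let $\psi_r=O_r^21\{t_r\le C_0m\}/(C_0m)$. Conditionally on the past before $J_r$, (6.2) bounds the probability of $\{\psi_r\ge y\}$ by $2e^{-y/2}$. The conditional mean of $e^{\psi_r/4}$ is therefore at most $3$, and

$$\mathbb P\Big(\sum_r\psi_r>9q\Big)\le(3e^{-9/4})^q\le e^{-q}\le k^{-3}.$$

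Write $Q_n(G',m)=\sum_{j\le n}G_j'Z_j$, where $Z_j=\sum_{i<j}e^{-(j-i)/m}G_i'$. Summation by parts within each block gives

$$|Z_j|\le C\sum_{r'\le r}e^{-(r-r')}O_{r'},\qquad j\in J_r.$$

Consequently, on $\Omega_k\cap\{\sum_r\psi_r\le9q\}$,

$$\sum_{j\le N}u_jZ_j^2\le Cm\sum_rO_r^2\le C_1Nm,$$

where $C_1$ does not depend on $\delta$, $m$ or $k$. Applying (6.2) to $G_j'Z_j$ now gives

$$
\mathbb P\Big(\Omega_k\cap\Big\{\max_{n\le N}|Q_n(G',m)|>\sqrt{6C_1\delta}\,N\Big\}\Big)\le k^{-3}+2e^{-3\delta N/m}\le3k^{-3}.
$$

There are at most $C_\vartheta k$ grid points to consider, and almost surely $\Omega_k$ holds for large $k$. The Borel–Cantelli lemma and (6.17) therefore give, almost surely,

$$\limsup_k\ \max_{n\le N}\ \max_{m\in\mathcal G,\,m\le\delta N/\log k}\frac{|Q_n(G',m)|}N\le\sqrt{6C_1\delta}.\tag{6.18}$$

**Step 4: the exponential kernel.** Intersect the preceding events of probability one over all rational $\vartheta$ and $\delta$. This event, and the finitely many further ones used below, do not depend on the bandwidth or the kernel.

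Let $(m_n)$ satisfy (4.2), and suppose first that $m_n\in\mathcal G$. By (6.11), (6.14), (6.15) and (6.17), the sequence $(G-G')_{1:n}$ is $o(\sqrt n)$ both in $\ell^2$ and in the norm $\mathsf N_{m_n}$. By (6.18), $Q_n(G',m_n)=o(n)$. Proposition 3.1(a) then gives

$$n^{-1}\mathsf N_{m_n}(G_{1:n})^2-\bar\sigma_n^2(h)\to0.\tag{6.19}$$

For a general sequence, round $m_n$ down to the grid, use (6.12), and let $\vartheta\downarrow1$. Since $\bar\sigma^2_n(h)$ is bounded, (6.19) holds again.

Next, (A.1) with $f=h$ reads $Y_j=G_j+U_{j-1}-U_j+A_j$, where $U_j^2\le CV_j$ and $|A_j|\le Cj^{-\alpha}V_j^{1/2+\eta}$. The series $\sum_jj^{-1/2}|A_j|$ has finite mean, so $|A_{1:n}|_{\ell^1}=o(\sqrt n)$ almost surely by Kronecker's lemma. By (6.11), (6.13) and Lemma 6.2(d),

$$
\mathsf N_{m_n}\big((Y-G)_{1:n}\big)\le|U_0|+|U_n|+2m_n^{-1/2}|U_{1:n}|_{\ell^2}+|A_{1:n}|_{\ell^1}=o(\sqrt n).
$$

Lemma 6.2(d) also gives $\sum_{j\le N}(G_j^2+\mathbb E(G_j^2\mid\mathcal F_{j-1}))\le CN$ for large $k$. Hence (6.2) and the Borel–Cantelli lemma give $\sum_{j\le n}G_j=O(\sqrt{n\log\log n})$ almost surely, and the same bound holds for $\sum_{j\le n}Y_j$.

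By (6.11), the constant sequence $\pi_n(h)$ on $\{1,\dots,n\}$ thus has squared $\mathsf N_{m_n}$ norm $O(m_n\log\log n)=o(n)$. With $x^{(n)}=(Y-\pi_n(h))_{1:n}$, we have proved that

$$n^{-1}\mathsf N_{m_n}(x^{(n)})^2-\bar\sigma_n^2(h)\to0\qquad\text{for every sequence satisfying (4.2).}\tag{6.20}$$

**Step 5: other kernels.** This step is deterministic. Fix $(m_n)$ satisfying (4.2). It suffices to argue along a subsequence on which $\bar\sigma_n^2(h)$ has a limit $s$.

Let $I_n=|\hat x^{(n)}|^2/n$ be the periodogram. Let $\nu_n$ and $\nu$ be the measures on $[0,1]$ obtained as the images of $\chi(t)I_n(t/m_n)\,dt$ and $\chi(t)\,dt$ under $y=1/(1+t^2)$. For $c>0$,

$$\frac{c\chi(ct)}{\chi(t)}=\frac1{c(1-zy)},\qquad z=1-c^{-2}.$$

Applying (6.20) to $(cm_n)$, for rational $c$, gives

$$\int\frac{\nu_n(dy)}{1-zy}\to s\int\frac{\nu(dy)}{1-zy}.$$

The case $z=0$ bounds the total masses. Expanding in powers of $z$ shows that every weak limit point of $(\nu_n)$ has the same moments as $s\nu$. Hence $\nu_n\to s\nu$ weakly.

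Under A4, the ratio $K/\chi$ is a bounded function of $y$ that is continuous $\nu$-almost everywhere. Therefore

$$\Gamma^2_{n,m_n}(h)=\int K(t)I_n(t/m_n)\,dt=\int\frac K\chi\,d\nu_n\to s\int K=s.$$

This proves (a).

For (b), apply (6.16) with $M=\delta N$ to both $G'$ and $G''$, and let $\delta\downarrow0$. This gives $Q_n(\xi,m_n)=o_{\mathbb P}(n)$ for random grid points $m_n=o_{\mathbb P}(n)$. Also $\pi_n(h)=O_{\mathbb P}(n^{-1/2})$. Step 4 now yields (6.20) in probability for each sequence $(cm_n)$. Every subsequence has a further subsequence along which this holds almost surely for all rational $c$, and Step 5 applies along it. ∎

### 6.6. Proof of Theorem 4.3

The hypotheses remain true when $p$ is replaced by $p\wedge2$, so assume $p\le2$. The right side of (6.9) is $o(\sqrt{nm})$. We must therefore show that

$$(nm)^{-1/2}T_n\xrightarrow{w}\Gamma^2(h)\Big(\int_0^\infty w^2\Big)^{1/2}Z.$$

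We first smooth the kernel. Let $u$ be a compactly supported Lipschitz function on $[0,\infty)$ obeying the bound in A3, and put $a_d=u(d/m)$. For fixed $l$, dominated convergence gives

$$m^{-1}|a^{(l)}-a|^2_{\ell^2}\to\int_0^\infty(w-u)^2.$$

For $M\ge2$, separate the $O(\log M)$ dyadic blocks meeting $[m/M,mM]$ from the others. This gives

$$m^{-1/2}[a^{(l)}-a]\le C(1+|l|)M^{1/2-\kappa}+C(m^{-1}\log M)^{1/2}|a^{(l)}-a|_{\ell^2}.$$

Since $\sum_iG^{(i)}=G$ and $n^{1/p}=o(\sqrt{nm})$, (6.10) implies

$$
\limsup_n\frac{\|T_n-B_n(G,G;a)\|_p}{\sqrt{nm}}\le CM^{1/2-\kappa}+C\Big(\log M\int_0^\infty(w-u)^2\Big)^{1/2}.
$$

The right side can be made arbitrarily small by choosing $M$ and then $u$. It thus suffices to prove, for each such $u$, that

$$(nm)^{-1/2}B_n(G,G;a)\xrightarrow{w}\Gamma^2(h)\Big(\int_0^\infty u^2\Big)^{1/2}Z.\tag{6.21}$$

Let $\zeta_j=\langle G_j1\{|G_j|\le H\}\rangle_j$, where $H=H_n\to\infty$ will be chosen to grow slowly. Then $\|G_j-\zeta_j\|_2\le CH^{1-p}$ and $\|G_j-\zeta_j\|_{2p}\le C$. By Lemma 6.1,

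$$\|B_n(G,G-\zeta;a)\|_p\le C\big(H^{1-p}\sqrt{nm}+n^{1/p}\big)=o(\sqrt{nm}).$$

We may therefore study the martingale $\sum_{j\le n}G_jZ_j$, where $Z_j=\sum_{i<j}a_{j-i}\zeta_i$. For every $r\ge2$ and $|j-j'|\le m$, (6.1) gives

$$\|Z_j\|_r\le C_rH\sqrt m,\qquad\|Z_j-Z_{j'}\|_r\le C_rH|j-j'|^{1/2}.\tag{6.22}$$

With $r=p+1\in(2,2p)$, Hölder's inequality gives the Lyapunov bound

$$(nm)^{-r/2}\sum_{j\le n}\mathbb E|G_jZ_j|^r\le CH^rn^{1-r/2}.\tag{6.23}$$

We turn to the conditional variance. Put $s_j=\mathbb E(G_j^2\mid\mathcal F_{j-1})$. The variables $\sigma^2_{\theta_j}(h)$ are bounded, so they converge to $\Gamma^2(h)$ in $L^p$. With (6.7), this shows that

$$\omega(\ell):=\sup_{t\ge0}\Big\|\ell^{-1}\sum_{j=t+1}^{t+\ell}s_j-\Gamma^2(h)\Big\|_p\to0\qquad(\ell\to\infty).$$

Divide $\{1,\dots,n\}$ into intervals of length $\ell=\lceil\sqrt m\rceil$, and replace $Z_j$ on each interval by its value at the left endpoint. By Hölder's inequality and (6.22),

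$$
\frac1{nm}\,\mathbb E\Big|\sum_{j\le n}\big(s_j-\Gamma^2(h)\big)Z_j^2\Big|\le CH^2\big(\omega(\ell)+\sqrt{\ell/m}+\ell/n\big).\tag{6.24}
$$

Next, expand

$$\sum_{j\le n}Z_j^2=\sum_ic_{ii}\zeta_i^2+2\sum_{i'<i}c_{ii'}\zeta_i\zeta_{i'},\qquad c_{ii'}=\sum_{j=i+1}^na_{j-i}a_{j-i'}.$$

The coefficients are $O(m)$ and vanish for $i-i'>Cm$. The second sum is a sum of martingale differences in $i$, so

$$\frac1{nm}\Big\|\sum_{i'<i}c_{ii'}\zeta_i\zeta_{i'}\Big\|_2\le CH^2\sqrt{m/n}.\tag{6.25}$$

Apart from $O(m)$ values of $i$, we have $c_{ii}=|a|^2_{\ell^2}=m(\int_0^\infty u^2+o(1))$. Also $n^{-1}\sum_{i\le n}\zeta_i^2\to\Gamma^2(h)$ in $L^1$, by Proposition 3.1(b).

Choose $H_n\to\infty$ so slowly that the right sides of (6.23)–(6.25) tend to zero. Then

$$\frac1{nm}\sum_{j\le n}s_jZ_j^2\to\big(\Gamma^2(h)\big)^2\int_0^\infty u^2\qquad\text{in probability}.$$

We now use the martingale central limit theorem [14, Corollary 3.1]. It states that a square integrable martingale array with nested $\sigma$-fields, satisfying the conditional Lindeberg condition and with conditional variance converging in probability to $v$, converges weakly to $\sqrt v\,Z$ with $Z$ independent of $v$. Here the $\sigma$-fields are $\mathcal F_j$, and (6.23) gives the Lindeberg condition. This proves (6.21). ∎

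### 6.7. Proof of Corollary 4.1

We construct a drift function dominating $h^2$. By [16, Theorem 15.0.1 and Lemma 15.2.2], on a full absorbing set there is a finite $V_0\ge1$ with small sublevel sets and $\pi(V_0)<\infty$, such that $P^nV_0\le\lambda V_0+b'$ for all $n\ge1$ and some $\lambda<1$, $b'>0$.

Take $\mathsf C=\{V_0\le R\}$ with $R>b'/(1-\lambda)$ and $\pi(\mathsf C)>0$. For some $l$, $\delta>0$ and probability measure $\nu$, the kernel $T=P^l-\delta1_{\mathsf C}\otimes\nu$ is nonnegative. With $c=2b'/\delta$,

$$T(V_0+c)\le\lambda V_0+b'+c-2b'1_{\mathsf C}\le\lambda'(V_0+c)$$

for some $\lambda'<1$. So $\pi T^i1$ decays geometrically. Since $\pi T^i\le\pi$, Hölder's inequality shows that $\pi T^i(h^2)$ does too.

Hence $F=\sum_{i\ge0}r^iT^i(h^2)$ is $\pi$-integrable for some $r>1$. It is also $\nu$-integrable, because $\pi\ge\delta\pi(\mathsf C)\nu$. Moreover $P^lF\le F/r+\nu(F)$. The function

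$$V=V_0+\sum_{i=0}^{l-1}r^{i/l}P^iF$$

therefore dominates $h^2$, has small sublevel sets, and satisfies $PV\le\lambda_1V+b_1$ with $\lambda_1<1$. By Jensen's inequality and [16, Theorem 16.0.1], the ergodicity bounds of A1 hold on the full absorbing set $\{V<\infty\}$.

By Harris recurrence, the chain enters this set in finite time. Conditionally on the entrance state, Steps 1–4 of Section 6.5 apply to the chain from then on. The norm $\mathsf N_m$ is shift invariant and bounded by the $\ell^1$ norm, so restoring finitely many initial terms does not affect (6.20). Step 5 completes the proof. ∎

### 6.8. Proof of Proposition 5.1

Let $n=n_k=2^{k^2}$ and $m=m_n$, so that $m/n\sim c/(2\log k)$. Write $n\Gamma^2_{n,m}(h)=X^{\mathsf T}AX$, where $X=(X_1,\dots,X_n)$ and $A=\Pi W\Pi$. Here $W=(w((i-j)/m))_{i,j\le n}$ and $\Pi$ is the centering projection.

By A4, $|x^{\mathsf T}Wy|\le C\mathsf N_m(x)\mathsf N_m(y)$, so $W$ has operator norm at most $Cm$. Its trace norm is at most $n\int|K|$. Since $w$ is continuous and $w(0)=1$, its squared Frobenius norm is at least $c_1nm$ for some $c_1>0$.

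The matrix $W-A$ has rank at most two and operator norm $O(m)$. Thus, for large $k$, the matrix $A$ has squared Frobenius norm at least $c_1nm/2$ and trace norm at most $Cn$. It therefore has an eigenvalue $\mu_k$ with $c_2m\le|\mu_k|\le Cm$, where $c_2>0$.

Form $X^{(k)}$ from $X$ by replacing the first $n_{k-1}$ coordinates with fresh standard normal variables. The vectors $X^{(k)}$ are independent. For each coordinate vector $e_i$, we have $\mathsf N_m(\Pi e_i)\le2$. Hence

$$
n^{-1}\mathbb E\big|X^{\mathsf T}AX-X^{(k)\mathsf T}AX^{(k)}\big|\le Cn^{-1}\,\mathbb E\big[\mathsf N_m(\Pi(X-X^{(k)}))\,\mathsf N_m(\Pi(X+X^{(k)}))\big]\le C\sqrt{n_{k-1}/n_k}.
$$

This is summable, so we may work with $X^{(k)}$. Diagonalizing $A$ gives

$$n^{-1}X^{(k)\mathsf T}AX^{(k)}=\mu_kZ_k^2/n+F_k,$$

where $Z_k$ is standard normal and independent of $F_k$. By Theorem 4.2(b), $F_k\to1$ in probability.

The events $\{Z_k^2\ge\log k,\ |F_k-1|\le cc_2/4\}$ are independent. Their probabilities are of order $(k\log k)^{-1/2}$, so almost surely infinitely many occur. On these events, $|\mu_k|Z_k^2/n\ge cc_2/2-o(1)$. The limit superior in the proposition is therefore at least $cc_2/4$. ∎

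## Appendix: Consequences of A1

The following facts are standard; see [1] and [2, Lemma A.1].

**Lemma A.1.** *Assume A1 and let $\beta\in(0,1]$.*

(a) *For $i\le j$, $\mathbb E(V_j^\beta\mid\mathcal F_i)\le\lambda^{\beta(j-i)}V_i^\beta+C$. In particular, $\sup_j\mathbb EV_j<\infty$.*

(b) *$|(P_\theta^i-P_{\theta'}^i)f|_{V^\beta}\le Ci\rho^iD_\beta(\theta,\theta')|f|_{V^\beta}$.*

(c) *Let $(f_\theta)$ be a jointly measurable family, bounded in $\mathcal L_{V^\beta}$, and put $g^f_\theta=\sum_{i\ge0}(P_\theta^i-\pi)f_\theta$. Then*

$$|g_\theta^f|_{V^\beta}+|P_\theta g^f_\theta|_{V^\beta}\le C|f_\theta|_{V^\beta},$$

$$|g_\theta^f-g_{\theta'}^f|_{V^\beta}\le C\big(|f_\theta-f_{\theta'}|_{V^\beta}+D_\beta(\theta,\theta')|f_{\theta'}|_{V^\beta}\big).$$

*Moreover, for $j\ge1$,*

$$f_{\theta_j}(X_j)-\pi(f_{\theta_j})=G_j^f+U^f_{j-1}-U_j^f+A_j^f,\tag{A.1}$$

*where $U_j^f=P_{\theta_j}g^f_{\theta_j}(X_j)$, $A_j^f=(g^f_{\theta_j}-g^f_{\theta_{j-1}})(X_j)$, and the $G_j^f=g^f_{\theta_{j-1}}(X_j)-U^f_{j-1}$ are martingale differences.*

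*Proof.* For (a), iterate the drift condition and apply Jensen's inequality. Part (b) follows from A1 and the identity

$$P_\theta^i-P_{\theta'}^i=\sum_{l=0}^{i-1}(P_\theta^l-\pi)(P_\theta-P_{\theta'})(P_{\theta'}^{i-1-l}-\pi).$$

Summing the bounds of A1 and (b) over $i$ gives the inequalities in (c). Equation (A.1) is a rearrangement of the Poisson equation $f_\theta-\pi(f_\theta)=g_\theta^f-P_\theta g_\theta^f$. ∎
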